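\documentclass[11pt]{amsart}
\usepackage{amssymb}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Zar}{Zar}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Nm}{N}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ol}{\overline}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{defi}{Definition}

\begin{document}

\title[Unique factorization of complete ideals]{Unique factorization of complete ideals in arbitrary dimension}
\author{Claude}
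\date{Autonomous unpublished manuscript}

\thanks{2020 {\it Mathematics Subject Classification.} Primary 13B22, 13A15, 13A18; Secondary 13F05, 20K20.}

\begin{abstract}
Zariski proved that the complete ideals of a two-dimensional regular local ring factor uniquely into simple complete ideals. Lipman extended this to higher dimension by allowing negative exponents, but only for finitely supported ideals. We remove this restriction. We show that every regular local ring has a set of simple complete ideals, containing Lipman's special ideals, in terms of which every complete ideal factors uniquely with integer exponents. Such a set also exists in every integrally closed Noetherian local domain of dimension at least three, and in every polynomial ring in finitely many variables over a field or over the integers. Underlying these results is the theorem that the group of fractions of the monoid of complete ideals of any Noetherian domain is free.

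\medskip

\noindent Key words: complete ideal, simple ideal, Lorenzen group, Kronecker function ring, free abelian group.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, rings are commutative with identity, ideals other than prime ideals are tacitly nonzero, and the unit ideal has infinite height. An ideal $I$ of a Noetherian domain $R$ is {\it complete} if it equals its integral closure $\ol{I}$. The complete ideals form a cancellative monoid under the product $I*J=\ol{IJ}$, and a proper complete ideal is {\it simple} if it is not the $*$-product of two proper ideals. Every proper complete ideal is a $*$-product of simple ones. Zariski proved that this factorization is unique when $R$ is a two-dimensional regular local ring, and he raised the problem of finding the right form of the theory in higher dimension; see \cite{Zar}, \cite[Appendix 5]{ZS} and the introduction to \cite{Lip}. Literal uniqueness fails in dimension three. In $k[[x,y,z]]$ one has the identity
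$$(x,y,z)(x^3,y^3,z^3,xy,xz,yz)=(x^2,y,z)(x,y^2,z)(x,y,z^2)$$
from \cite{Lip}, in which the four ideals of order one are simple.

Lipman saw that uniqueness can be restored by selecting some of the simple ideals and allowing negative exponents. Let us say that a complete ideal $I$ {\it factors uniquely over} a set $\mathcal B$ of complete ideals if there is exactly one family of integers $(n_B)_{B\in\mathcal B}$, almost all zero, such that
\begin{equation}\label{fact}
I*\prod_{n_B<0}B^{-n_B}=\prod_{n_B>0}B^{n_B},
\end{equation}
where all products are $*$-products. Lipman attached a {\it special} simple ideal to each closed point infinitely near to a regular local ring. He proved that every {\it finitely supported} complete ideal factors uniquely over the special ideals \cite[Theorem 2.5]{Lip}; see \cite{CGL,HK,HKT} for later work on this factorization. Finite support is a severe condition. For example, the ideal $(x^2,xy,y^2,z)$ of $k[[x,y,z]]$ does not satisfy it \cite[Section 4]{HK}.

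Factorization theorems are also known for other special classes. Conca, De Negri and Rossi \cite{CDR} treat a class of zero-dimensional homogeneous ideals, and Lewis \cite{Lew} treats monomial ideals by means of Funke's basis of the integral polytope group \cite{Fun}. For singular surfaces see \cite{LipR,Cut}. As far as we know, no factorization theorem has covered all complete ideals of even one Noetherian domain of dimension greater than two.

We prove that the factorization (\ref{fact}) is available without any hypothesis on the ideal. There is a set $\mathcal B$ of simple complete ideals over which {\it every} complete ideal of $R$ factors uniquely in each of the following cases.
\begin{itemize}
\item[(a)] $R$ is a regular local ring. Here $\mathcal B$ can be chosen to contain the special ideals, so that (\ref{fact}) extends Lipman's factorization (Corollary~\ref{regular}).
\item[(b)] $R$ is an integrally closed Noetherian local domain of dimension at least three (Theorem~\ref{local}).
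\item[(c)] $R$ is finitely generated over a field or over $\Z$, integrally closed, and regular in codimension two; for example, $R=k[x_1,\ldots,x_n]$ (Theorem~\ref{affine}).
\end{itemize}
In any Noetherian local domain $(R,\m)$ of dimension at least three, we also obtain such a set for the $\m$-primary complete ideals that consists of $\m$-primary ideals. Unlike the set of special ideals, our sets $\mathcal B$ are not canonical, since they are constructed by transfinite recursion.

A necessary condition for any such result is that the group of fractions $\Lambda(R)$ of the monoid of complete ideals be free. We prove in Theorem~\ref{free} that this holds for every Noetherian domain. The group $\Lambda(R)$ is the group of invertible fractional ideals of a Pr\"ufer domain, namely the Kronecker function ring of $R$. Heubo-Kwegna, Olberding and Reinhart \cite[Section 5]{HOR} proved freeness of this group for certain almost Dedekind domains by representing ideals as continuous integer-valued functions and applying the theorem of N\"obeling and Bergman \cite{Nob,Ber}. Spirito has extended their method to all almost Dedekind domains and to further Pr\"ufer domains; see \cite{SpiA,SpiB} and the references there. We use the same method. In our setting the values of an ideal at the discrete valuations are usually unbounded, and we replace them by the rates at which these values change along paths of valuations.

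The paper is arranged as follows. Section 2 collects the facts that we quote. In Section 3 we prove that $\Lambda(R)$ is free. In Section 4 we show that in dimension at least three, simple ideals are plentiful enough that every element of $\Lambda(R)$ which comes from ideals of height at least two and vanishes near a suitable hypersurface is a difference of two of them. These differences are assembled into a basis for local domains in Section 5, and for finitely generated domains in Section 6.

\section{Preliminaries and Notation}

Let $R$ be a Noetherian domain. All groups are abelian.

\smallskip

{\bf (2.1)} {\it Integral closure.} An element $f\in R$ lies in $\ol I$ if and only if $f\in IV$ for every valuation overring $V$ of $R$, and it suffices to test the discrete valuation rings of rank one \cite[Section 6.8]{HS}. In any Noetherian ring, integral dependence on an ideal is preserved by ring homomorphisms, is compatible with localization, can be tested modulo the minimal primes, and descends along faithfully flat extensions \cite[Sections 1.1 and 1.6]{HS}. We use Cohen's structure theorem in the following form: a complete Noetherian local domain is module-finite over a subring $C[[x_1,\ldots,x_n]]$, where $C$ is a field or a complete discrete valuation ring \cite[Section 29]{Mat}.

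\smallskip

{\bf (2.2)} {\it The Lorenzen group.} Let $K$ be a field containing $R$, and let $\Zar(K/R)$ be the set of valuation rings of $K$ that contain $R$. We write $v$ for the valuation of $V\in\Zar(K/R)$ and $\Gamma_V$ for its value group. For a nonzero finitely generated $R$-submodule $I$ of $K$, let $v(I)$ be the least value of $v$ on $I$, and let $[I]=(v(I))_V\in\prod_V\Gamma_V$. Then
$$[IJ]=[I]+[J]\qquad\mbox{and}\qquad [I+J]=\min([I],[J]).$$
Hence the differences $D=[I]-[J]$ form a lattice-ordered subgroup $\Lambda(K/R)$ of $\prod_V\Gamma_V$, the {\it Lorenzen group} \cite{Lor}. We write $v(D)$ for the coordinate of $D$ at $V$, and $|D|$ for $\max(D,-D)$. Inclusions $R\subseteq R'$ and $K\subseteq K'$ induce a homomorphism $[I]\mapsto[IR']$. By Gauss's lemma, $\Lambda(K/R)$ is the group of divisibility of the {\it Kronecker function ring} $\bigcap_V V(T)$, which is a B\'ezout domain \cite{Hal}.

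When $K$ is the quotient field of $R$ we write $\Lambda(R)$. Two ideals $I,J$ of $R$ satisfy $[I]=[J]$ if and only if $\ol I=\ol J$. Thus $\Lambda(R)$ is the group of fractions of the monoid of complete ideals. If the classes of the ideals in $\mathcal B$ form a basis of a subgroup containing $[I]$, then $\ol I$ factors uniquely over $\mathcal B$. We denote by $G_h(R)$ the subgroup generated by the classes of the ideals of height at least $h$, so that $G_1(R)=\Lambda(R)$.

\smallskip

{\bf (2.3)} {\it Norms.} Let $L/K$ be a field extension of finite degree $q$. Let $g_1,\ldots,g_q$ be the $K$-embeddings of $L$ into an algebraic closure of $K$, each repeated according to the inseparable degree. Given $V\in\Zar(K/R)$, extend $v$ to a valuation $\ol v$ of the algebraic closure, and put $w_j=\ol v\circ g_j$. These valuations take values in $\frac{1}{q!}\Gamma_V$, and every extension of $v$ to $L$ occurs among them. For $I=\sum Rf_i\subseteq L$, let $\Nm(I)$ be the $R$-module generated by the coefficients of $\prod_j\big(\sum_i g_j(f_i)T^i\big)\in K[T]$. Gauss's lemma gives $v(\Nm(I))=\sum_jw_j(I)$. So there is a homomorphism $\Nm:\Lambda(L/R)\to\Lambda(K/R)$ with
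$$v(\Nm(D))=w_1(D)+\cdots+w_q(D).$$

\smallskip

{\bf (2.4)} {\it Bounded functions.} For every compact Hausdorff totally disconnected space $Y$, the group $C(Y,\Z)$ of continuous functions $Y\to\Z$ is free \cite{Nob}, \cite[Theorem 1.1]{Ber}. In particular, for any set $X$ the group $C(\beta X,\Z)$ of bounded functions $X\to\Z$ is free. The functions of finite support form a direct summand of it, because the quotient is $C(\beta X\setminus X,\Z)$.

\smallskip

{\bf (2.5)} {\it Infinitely near points.} Let $(R,\m)$ be a regular local ring of dimension $d\geq2$. A {\it quadratic transform} of $R$ is a localization $S$ of $R[\m/x]$, with $x\in\m\setminus\m^2$, at a prime containing $x$. The {\it transform} of an ideal $I$ is $I^S=x^{-\ord_R(I)}IS$. Iterating, we obtain the points $S$ {\it infinitely near} to $R$, among which we count $R$, and the ideals $I^S$. An $\m$-primary ideal $I$ is {\it finitely supported} if $I^S\neq S$ for only finitely many $S$.

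Each $d$-dimensional infinitely near point $S$ is reached from $R$ by a unique sequence of quadratic transforms. The {\it special ideal} $P_S$ is a simple complete $\m$-primary ideal of $R$. Its transform in $S$ has order one, and its transform in any point outside the sequence from $R$ to $S$ is the unit ideal \cite[Section 2]{Lip}.

\section{The Lorenzen group of a Noetherian domain}

In this section we prove that $\Lambda(R)$ is free. The main step is to represent $\Lambda(R)$ by bounded integer-valued functions when $R$ is a complete local domain.

\begin{defi}
A {\it slope} on $\Lambda(K/R)$ is a homomorphism of the form $\sigma(D)=s(v(D))$, where $V\in\Zar(K/R)$ and $s:\Gamma_V\to\Z$ is a group homomorphism, not necessarily order preserving. We write $\sigma(I)$ for $\sigma([I])$ and $\sigma(f)$ for $\sigma([fR])$. A family $\Sigma$ of slopes is {\it admissible} if $\{\sigma(f):\sigma\in\Sigma\}$ is bounded for each $f\in K^\times$, and no nonzero element of $\Lambda(K/R)$ is killed by all $\sigma\in\Sigma$.
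\end{defi}

\begin{lem}\label{bounded}
If $\Lambda(K/R)$ has an admissible family of slopes, then it is free.
\end{lem}

\begin{proof}
If $I$ is generated by nonzero elements $f_1,\ldots,f_k$, then each $\sigma(I)$ equals one of the $\sigma(f_i)$. Hence $D\mapsto(\sigma(D))_{\sigma\in\Sigma}$ embeds $\Lambda(K/R)$ in the group of bounded functions $\Sigma\to\Z$. Now apply (2.4) and the fact that subgroups of free groups are free.
\end{proof}

The valuations in the next proof are the familiar Gauss valuations of non-archimedean geometry, taken on polydiscs of increasing radius around a given point.

\begin{lem}\label{series}
If $A=C[[x_1,\ldots,x_n]]$, where $C$ is a field or a discrete valuation ring, then $\Lambda(A)$ has an admissible family of slopes.
\end{lem}

\begin{proof}
Let $B=A[u_1,\ldots,u_n]$, and consider the ring homomorphism
$$A\to B[[t]],\qquad f\mapsto f(x_1+tu_1,\ldots,x_n+tu_n)=\sum_{j\geq0}f_jt^j.$$
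Thus $f_0=f$, and the coefficients of $f_j$ are the Hasse derivatives of $f$ of order $j$. Since $B$ is Noetherian, there is an integer $N(f)$ such that every $f_j$ lies in the ideal $(f_0,\ldots,f_{N(f)})B$.

Let $v$ be a $\Z$-valued valuation that is nonnegative on $A$, and extend it to $B$ by taking the least value of the coefficients. For a real number $r\geq0$ and $0\neq f\in A$, define
$$w_{v,r}(f)=\min_j\,(v(f_j)+jr,\ j)\in\mathbb R\times\Z,$$
where the order is lexicographic. If $j>N(f)$, then $v(f_j)\geq v(f_i)$ for some $i\leq N(f)$. So the minimum exists and is attained at a unique index, which is at most $N(f)$.

Suppose that the minima for $f$ and $g$ are attained at $i$ and $j$. Every other product $f_{i'}g_{j'}$ satisfies
$$(v(f_{i'}g_{j'})+(i'+j')r,\ i'+j')>w_{v,r}(f)+w_{v,r}(g).$$
It follows that $w_{v,r}(fg)=w_{v,r}(f)+w_{v,r}(g)$. The inequality for sums is clear, so $w_{v,r}$ is a valuation that is nonnegative on $A$. Its second coordinate is a slope $\sigma_{v,r}$, and $0\leq\sigma_{v,r}(f)\leq N(f)$.

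If $C$ is not a field, let $\pi$ be a uniformizer and $\ord_\pi$ the $\pi$-adic valuation of $A$. If $C$ is a field, put $\pi=1$ and $\ord_\pi=0$. We claim that $\ord_\pi$ and the $\sigma_{v,r}$ form an admissible family. Boundedness has just been shown.

Fix $v$. For an ideal $I$, let $\phi_I(r)$ be the first coordinate of $w_{v,r}(I)$. This is the minimum of the finitely many affine functions $v(f_j)+jr$, where $f$ runs over generators of $I$ and $j\leq N(f)$. Hence $\phi_I$ is continuous and piecewise linear, its right derivative at $r$ is $\sigma_{v,r}(I)$, and $\phi_I(r)=v(I)$ for large $r$. Each $f\neq0$ is $\pi^{\ord_\pi(f)}$ times a series with a unit coefficient, and some Hasse derivative of such a series is a unit of $A$. Therefore $\phi_I(0)=\ord_\pi(I)\,v(\pi)$.

Now suppose that $[I]-[J]$ is killed by the whole family. Then $\phi_I-\phi_J$ is constant and vanishes at $0$, so $v(I)=v(J)$. As $v$ was arbitrary, $[I]=[J]$ by (2.1).
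\end{proof}

\begin{lem}\label{finite}
If $\Lambda(K/R)$ has an admissible family of slopes and $L/K$ is finite, then $\Lambda(L/R)$ has an admissible family of slopes.
\end{lem}

\begin{proof}
We use the notation of (2.3). For each slope $s\circ v$ of the given family, extend $s$ to a map $\Gamma_V\otimes\Q\to\Q$, and take the slopes $q!\,s\circ w_j$ for $1\leq j\leq q$.

Let $f\in L^\times$ have minimal polynomial $\sum a_iX^i$. Two of the nonzero terms $a_if^i$ have the same value under $w_j$, so $w_j(f)=(v(a_i)-v(a_k))/(k-i)$ for some $i<k$. Thus the new family is bounded on $f$.

If it kills $D$, then it kills $|D|$, since $w_j(|D|)=\pm w_j(D)$. So the given family kills $\Nm(|D|)$, and $\Nm(|D|)=0$. For every $V\in\Zar(K/R)$ the nonnegative elements $w_j(|D|)$ therefore have sum zero. Hence $D=0$.
\end{proof}

To pass from local to arbitrary domains we use supports. Let $D_P$ denote the image of $D\in\Lambda(R)$ in $\Lambda(R_P)$, and let $\Supp D=\{P\in\Spec(R):D_P\neq0\}$. If $D=[I]-[J]$ with $I$ and $J$ complete, this is the support of the module $(I+J)/(I\cap J)$. So it is closed, and it is empty only if $D=0$. Let $\Lambda^h(R)$ consist of the elements whose support contains only primes of height at least $h$. For a local domain $(A,\m)$, let $\Lambda_0(A)$ consist of the elements with support in $\{\m\}$; these are the elements that vanish at every valuation not centered on $\m$.

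\begin{lem}\label{support}
Let $R$ be a Noetherian domain.
\begin{itemize}
\item[(1)] If $C,C'$ are complete ideals of $R_P$ with $[C]-[C']\in\Lambda_0(R_P)$, then every prime in the support of $[C\cap R]-[C'\cap R]$ contains $P$.
\item[(2)] For each prime $P$ of height at least $h$, let $X_P\subseteq\Lambda(R)$ be a set of elements supported on primes containing $P$. Suppose that $D\mapsto D_P$ maps $X_P$ bijectively onto a basis of $\Lambda_0(R_P)$. Then $\bigcup_PX_P$ is a basis of $\Lambda^h(R)$.
\end{itemize}
\end{lem}

\begin{proof}
(1) There is $n$ with $P^nC\subseteq C'$ and $P^nC'\subseteq C$. The same inclusions hold for the contractions.

(2) By the ascending chain condition, $\Spec(R)$ can be well ordered so that each prime comes after all primes that properly contain it. The support of a nonzero $D\in\Lambda^h(R)$ has finitely many minimal members, so it has a last member $P$, and $D_P\in\Lambda_0(R_P)$. Subtracting a combination of elements of $X_P$ from $D$ leaves an element supported on primes before $P$. By induction, the union generates $\Lambda^h(R)$. For independence, localize a nontrivial relation at the last $P$ that occurs in it. This kills the terms from all other sets $X_Q$, and gives a contradiction.
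\end{proof}

\begin{thm}\label{free}
If $R$ is a Noetherian domain, then $\Lambda(R)$ is a free group.
\end{thm}

\begin{proof}
If $R$ is a complete local domain, then it is finite over a ring $A$ as in Lemma~\ref{series}, and $\Lambda(R)=\Lambda(K/A)$, where $K$ is the quotient field of $R$. This group is free by Lemmas~\ref{bounded}, \ref{series} and~\ref{finite}.

Suppose that $R$ is local, and let $\fp_1,\ldots,\fp_k$ be the minimal primes of its completion $\widehat R$. They contract to $0$ by flatness. By (2.1), the map $\Lambda(R)\to\bigoplus_i\Lambda(\widehat R/\fp_i)$ is injective, so $\Lambda(R)$ is free.

In general, each $\Lambda_0(R_P)$ is free by the local case. Lemma~\ref{support}(1) lifts a basis of it to a set $X_P$, and Lemma~\ref{support}(2) gives a basis of $\Lambda^1(R)=\Lambda(R)$.
\end{proof}

\begin{cor}
Let $K$ be a finitely generated extension of the quotient field of a Noetherian domain $R$. Then the Kronecker function ring of $K/R$ has a free group of invertible fractional ideals.
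\end{cor}

\begin{proof}
Let $t_1,\ldots,t_n\in K^\times$ generate the extension. Every member of $\Zar(K/R)$ contains one of the $2^n$ Noetherian domains $R[t_1^{\epsilon_1},\ldots,t_n^{\epsilon_n}]$, where $\epsilon_i=\pm1$. So $\Lambda(K/R)$ embeds in the direct sum of their Lorenzen groups.
\end{proof}

\section{Simple complete ideals}

We now construct the simple ideals from which our bases will be chosen. An ideal has simple integral closure as soon as its image on some surface does, and this leaves the ideal almost unconstrained away from the surface. We begin with the surface.

\begin{lem}\label{deep}
Let $(S,\n)$ be a two-dimensional complete Noetherian local domain. Every $\n$-primary ideal $\fb$ contains an $\n$-primary simple complete ideal.
\end{lem}

\begin{proof}
The ring $S$ is finite over a regular local ring $A$ with maximal ideal $(x,y)$. Let $w_1,\ldots,w_q$ be the extensions of $\ord_A$ to $S$, as in (2.3). They are $\Q$-valued and positive on $\n$. By Chevalley's theorem \cite[Chapter VIII, Theorem 13]{ZS}, a descending sequence of ideals of $S$ with zero intersection is eventually contained in $\fb$. So there is $n\geq1$ such that $\{f\in S:w_j(f)\geq n/q\}\subseteq\fb$ for every $j$.

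Let $H=(x^n,y^{n+1})A$, and write $\ol{HS}=I*I'$ with $I$ simple. Then $I$ is $\n$-primary. The norms $E=\Nm(I)$ and $E'=\Nm(I')$ are ideals of $A$, the ideal $E$ is proper, and $\ol{EE'}=\ol{H^q}$. Let $a,a'$ be the orders of $E,E'$ in the discrete valuation ring $A/yA$, and let $b,b'$ be their orders in $A/xA$. Then $a+a'=qn$ and $b+b'=q(n+1)$.

Let $\nu$ be the monomial valuation of $A$ with $\nu(x)=n+1$ and $\nu(y)=n$. Its valuation ideals are generated by monomials in $x$ and $y$, so
$$\nu(E)\leq(n+1)a,\quad\nu(E)\leq nb,\quad\nu(E')\leq(n+1)a',\quad\nu(E')\leq nb'.$$
Since $\nu(E)+\nu(E')=qn(n+1)$, all four are equalities. Hence $n$ divides the positive integer $a$, and $\nu(E)\geq n(n+1)$. This gives $\sum_jw_j(I)=\ord_A(E)\geq n$. So $w_j(I)\geq n/q$ for some $j$, and $I\subseteq\fb$.
\end{proof}

For the rest of this section, $(R,\m)$ is a Noetherian local domain of dimension $d\geq3$.

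\begin{lem}\label{sandwich}
Let $\fb$ be a proper ideal, and let $z\in\m$ satisfy $\dim R/(\fb+zR)\leq d-3$. There is an $\m$-primary ideal $\fq$ containing $z$ such that $\ol C$ is simple for every ideal $C$ with $\fb\cap\fq\subseteq C\subseteq\fq$.
\end{lem}

\begin{proof}
Choose $y_1,\ldots,y_{d-3}\in\m$ so that $\fb+(z,y_1,\ldots,y_{d-3})$ is $\m$-primary. There is a prime $\fp$ of $\widehat R$ containing $z,y_1,\ldots,y_{d-3}$ such that $S=\widehat R/\fp$ has dimension two. The ideal $\fb S$ is primary to the maximal ideal of $S$, so by Lemma~\ref{deep} it contains a simple complete ideal $\fs$ that is also primary to the maximal ideal.

The preimage of $\fs$ in $\widehat R$ is $\fq\widehat R$ for an $\m$-primary ideal $\fq$ of $R$, and $z\in\fq$. By flatness, $(\fb\cap\fq)\widehat R=\fb\widehat R\cap\fq\widehat R$. This ideal maps onto $\fs$, because $\fs\subseteq\fb S$. Therefore $CS=\fs$. If $\ol C=I*J$ with $I$ and $J$ proper, then $\fs=(IS)*(JS)$ with $IS$ and $JS$ proper, a contradiction.
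\end{proof}

\begin{defi}
Let $\fa$ be a proper ideal of $R$ of height at least two. An ideal is {\it $\fa$-open} if it contains a power of $\fa$. Let $G(\fa)$ be the group of differences $[I]-[J]$ with $I$ and $J$ both $\fa$-open. A nonzero element $z\in\m$ is {\it general for $\fa$} if it lies in no minimal prime of $\fa$ other than $\m$. For such $z$, let $G(\fa,z)$ be the subgroup of all $D\in G(\fa)$ for which there is $n\geq1$ such that
$$v(D)=0\quad\mbox{whenever}\quad v(z)>n\,v(\fa).$$
\end{defi}

\begin{prop}\label{difference}
Let $z$ be general for $\fa$, and let $n\geq1$. Let $I$ and $J$ be $\fa$-open ideals with $[I]-[J]\in G(\fa,z)$. Then there are $\fa$-open simple complete ideals $C$ and $C'$ such that $[C]-[C']=[I]-[J]$ and
$$v(C')=v(zJ)\quad\mbox{whenever}\quad v(z)\leq n\,v(\fa).$$
\end{prop}

\begin{proof}
Increasing $n$, we may assume that $v(I)=v(J)$ whenever $v(z)>n\,v(\fa)$. The ideal $\fb=\fa^nIJ$ has the same radical as $\fa$. Since $\dim R/\fa\leq d-2$ and $z$ is general, $\dim R/(\fb+zR)\leq d-3$. Take $\fq$ as in Lemma~\ref{sandwich}, and put
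$$C=\ol{(\fb\cap\fq)+zI},\qquad C'=\ol{(\fb\cap\fq)+zJ}.$$
These ideals are $\fa$-open, and they are simple because $z\in\fq$.

If $v(z)\leq n\,v(\fa)$, then $v(\fb\cap\fq)\geq v(zIJ)$, so $v(C)=v(zI)$ and $v(C')=v(zJ)$. Otherwise $v(I)=v(J)$, and hence $v(C)=v(C')$. In both cases $v(C)-v(C')=v(I)-v(J)$.
\end{proof}

Let $e\geq3$ be the embedding dimension of $R$. By prime avoidance, $\m$ has generators $z_1,\ldots,z_e$ that are all general for $\fa$: choose $z_i\in\m$ outside $\m^2+(z_1,\ldots,z_{i-1})$ and outside the nonmaximal minimal primes of $\fa$. The next lemma is a partition of unity with respect to such generators.

\begin{lem}\label{partition}
Let $z_1,\ldots,z_e$ be generators of $\m$ that are general for $\fa$, and let $D\in G(\fa)$.
\begin{itemize}
\item[(1)] There are $D_i\in G(\fa,z_i)$ with $D=D_1+\cdots+D_e$.
\item[(2)] For each $n\geq1$ there is $D'\in\bigcap_iG(\fa,z_i)$ such that $v(D')=v(D)$ whenever $v(z_i)\leq n\,v(\fa)$ for all $i$.
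\end{itemize}
Moreover, the $D_i$ and $D'$ can be chosen to vanish at every valuation at which $D$ vanishes.
\end{lem}

\begin{proof}
For an $\fa$-open ideal $I$, put
\begin{align*}
\Delta_i(I)&=[\m I+(z_1,\ldots,z_{i-1})]-[\m I+(z_1,\ldots,z_i)],\\
\Delta'(I)&=[\fa^{ne}I]-[\fa^{ne}I+z_1\cdots z_eR].
\end{align*}
The element $\Delta_i(I)$ vanishes where $v(z_i)\geq v(\m I)$, so it lies in $G(\fa,z_i)$. Also $\sum_i\Delta_i(I)=[\m I]-[\m]=[I]$. Similarly, $\Delta'(I)$ lies in every $G(\fa,z_i)$. Where $v(z_i)\leq n\,v(\fa)$ for all $i$, its value is $v(I)+ne\,v(\fa)-v(z_1\cdots z_e)$.

Write $D=[I]-[J]$ with $I$ and $J$ both $\fa$-open. Take $D_i=\Delta_i(I)-\Delta_i(J)$ and $D'=\Delta'(I)-\Delta'(J)$. These satisfy (1) and (2), and they vanish wherever $v(I)=v(J)$.
\end{proof}

\section{Unique factorization in local domains}

A generating set of a free group need not contain a basis, so it is not enough to know that the simple ideals generate $\Lambda(R)$. We first give a criterion for a set to contain a basis, and then verify it using Section 4.

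\begin{lem}\label{basis}
Let $G$ be a free group. Let $\Sigma$ be an infinite family of homomorphisms $G\to\Z$ such that $|G|\leq|\Sigma|$ and each element of $G$ is killed by all but finitely many members of $\Sigma$. Suppose that $\mathcal S\subseteq G$ has the following property.
\begin{itemize}
\item[$(*)$] If $x\in G$ is killed by an infinite subfamily $\Sigma'$, then there are $\sigma_1,\ldots,\sigma_k\in\Sigma'$ and a subgroup $E$ generated by $k+1$ elements of $\mathcal S$ such that $x\in E$ and $(\sigma_1,\ldots,\sigma_k)$ maps $E$ onto $\Z^k$.
\end{itemize}
Then every direct summand $L_0$ of $G$ that is killed by all of $\Sigma$ has a complement with a basis contained in $\mathcal S$.
\end{lem}

\begin{proof}
Call a direct summand {\it small} if infinitely many members of $\Sigma$ kill it. An {\it extension} of a subgroup $L$ is a subgroup $L\oplus E$, where $E$ has a basis contained in $\mathcal S$. We must show that $G$ is an extension of $L_0$.

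\smallskip

{\sc Claim 1:} If $L$ is a small summand and $x\in G$, then $x$ lies in a small summand that is an extension of $L$ of finite rank over $L$.

\smallskip

We may assume that $x\notin L$. Since $G/L$ is free, we may replace $x$ and assume that $L\oplus\Z x$ is a direct summand. Apply $(*)$ to the members of $\Sigma$ that kill $L$ and $x$, and put $\theta=(\sigma_1,\ldots,\sigma_k)$. The group $E\cap\ker\theta$ has rank at most one and contains $x$, so it equals $\Z x$. Thus $E=\Z x\oplus E'$ with $G=\ker\theta\oplus E'$, and the $k+1$ generators of $E$ form a basis of $E$. As $L\oplus\Z x$ is a direct summand of $\ker\theta$, the group $L\oplus E$ is a direct summand of $G$. It is small because $E$ is finitely generated. This proves the claim.

\smallskip

Let $\kappa=|\Sigma|$, and let $(b_\alpha)_{\alpha<\lambda}$, with $\lambda\leq\kappa$, be a basis of a complement of $L_0$. For $X\subseteq\lambda$, put $L(X)=L_0\oplus\bigoplus_{\alpha\in X}\Z b_\alpha$.

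\smallskip

{\sc Claim 2:} If $L(X)$ is small and $Y\subseteq\lambda$ is countable, then there is a countable set $Y'\supseteq Y$ such that $L(X\cup Y')$ is an extension of $L(X)$.

\smallskip

Apply Claim 1 countably many times, starting from $L(X)$. Each step adjoins finitely many elements of $\mathcal S$, and their expansions involve finitely many $b_\alpha$. Schedule the steps so that each of these $b_\alpha$, and each $b_\alpha$ with $\alpha\in Y$, is eventually taken as $x$. The union of the resulting chain has the required form.

\smallskip

If $\kappa$ is countable, apply Claim 2 with $X=\emptyset$ and $Y=\lambda$. Otherwise $L(X)$ is small whenever $|X|<\kappa$. In this case apply Claim 2 recursively, with $Y=\{\alpha\}$ at stage $\alpha<\lambda$, and take unions at limit stages. Before stage $\alpha$ the set $X$ has at most $|\alpha|+\aleph_0<\kappa$ elements, so the recursion continues until it reaches $G$.
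\end{proof}

\begin{lem}\label{cone}
Let $e\geq2$, let $M$ be a submonoid that generates the group $\Z^e$, and let $a_1,\ldots,a_e\in\Z^e$. Then $\Z^e$ has a basis $b_1,\ldots,b_e$ with $b_i\in a_i+M$.
\end{lem}

\begin{proof}
We may assume that $M$ has finitely many generators $m_j$. The real cone $U$ that they span has nonempty interior. Each point of $U\cap\Z^e$ is an element of $M$ plus one of the finitely many lattice points of $\sum_j[0,1]m_j$. Each of these lattice points is a difference of elements of $M$. So there is $u\in M$ with $u+(U\cap\Z^e)\subseteq M$.

Choose a primitive vector $p$ in the interior of $U$, and a vector $p'$ such that $p,p'$ are part of a basis. For large $N$, the vector $b_1=Np+p'$ is primitive, is interior to $U$, and lies in $a_1+u+U$. Extend $b_1$ to a basis, and add large multiples of $b_1$ to the other members.
\end{proof}

The family $\Sigma$ will again consist of slopes. Until the end of the proof of Theorem~\ref{local}, $(R,\m)$ is a Noetherian local domain of dimension $d\geq3$.

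\begin{lem}\label{slopes}
For $2\leq h\leq d$ there is a family $\Sigma_h$ of slopes on $\Lambda(R)$ with the following properties.
\begin{itemize}
\item[(1)] Each member is the second coordinate of a valuation with values in the lexicographic product $\Z\times\Z$. The center of this valuation has height $h$, and the first coordinate is positive on the center.
\item[(2)] Each prime $P$ of height $h$ is the center of at least $\max(|R/P|,\aleph_0)$ members, and $|G_h(R)|\leq|\Sigma_h|$.
\item[(3)] An ideal that lies in only finitely many primes of height $h$ is killed by all but finitely many members.
\item[(4)] If $\sigma_1,\ldots,\sigma_k$ are distinct members and $\fc$ is the product of their centers, then $(\sigma_1,\ldots,\sigma_k)$ maps $G(\fc)$ onto $\Z^k$.
\item[(5)] If $R$ is regular, then every member kills every finitely supported $\m$-primary ideal.
\end{itemize}
\end{lem}

\begin{proof}
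Let $P$ have height $h$ and residue field $k(P)$. Choose a system of parameters $x_1,\ldots,x_h$ of $R_P$, and put $A=R_P[x_2/x_1,\ldots,x_h/x_1]$. Parameters are analytically independent \cite[Theorem 14.5]{Mat}, so $A/PA$ is a polynomial ring $k(P)[T_2,\ldots,T_h]$. Thus $PA=\sqrt{x_1A}$ is a prime of height one. By the Krull--Akizuki theorem \cite[Theorem 11.7]{Mat}, $A_{PA}$ is dominated by a discrete valuation overring whose residue field $F$ is finite over $k(P)(T_2,\ldots,T_h)$. Let $\nu$ be its valuation and $t$ a uniformizer.

For each monic irreducible polynomial in $k(P)(T_3,\ldots,T_h)[T_2]$, choose a normalized discrete valuation $\xi$ of $F$ lying over it. Define
$$w_{P,\xi}(f)=\big(\nu(f),\ \xi(\mbox{residue of }ft^{-\nu(f)})\big).$$
This is a valuation centered on $P$. Let $\Sigma_h$ be the family of second coordinates of all the $w_{P,\xi}$. Statement (1) and the first part of (2) are clear.

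Every ideal of height at least $h$ contains a product $\fc$ of primes of height $h$. There are at most $|\Sigma_h|$ such products. The ring $R/\fc$ has a finite filtration whose factors are quotients of the rings $R/P$, so it has at most $|\Sigma_h|$ ideals. This completes the proof of (2).

For (3), note that $w_{P,\xi}(I)=0$ if $I\not\subseteq P$. For fixed $P$, each generator of $I$ is killed by almost all the slopes centered on $P$, and hence so is $I$.

For (4), let $\sigma_l$ have center $P$. By the approximation theorem in $F$, there are nonzero $a,b\in R$ such that $\sigma_i(a/b)=\delta_{il}$ for all $\sigma_i$ with center $P$. For large $n$, the element $[aR+P^n]-[bR+P^n]$ has the same values at these slopes. It is killed by the slopes with other centers.

Statement (5) is clear if $h<d$. If $h=d$, choose $x_1,\ldots,x_d$ to generate $\m$, so that $\nu=\ord_R$, and take $t=x_1$. Each $\xi$ is then the $p$-adic valuation for an irreducible $p\in k(\m)[T_2,\ldots,T_d]$. If the corresponding slope does not kill $I$, then the image of $x_1^{-\nu(I)}IA$ in $A/x_1A$ lies in $(p)$. Since $d\geq3$, the polynomial $p$ lies in infinitely many maximal ideals. So $I$ is not finitely supported.
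\end{proof}

To include the special ideals in our basis, we apply (2.4) a second time.

\begin{lem}\label{special}
If $R$ is regular and $2\leq h\leq d$, then the classes of the special ideals form a basis of a direct summand of $G_h(R)$.
\end{lem}

\begin{proof}
Let $X$ be the set of $d$-dimensional points infinitely near to $R$. For $S\in X$, the assignment $[I]\mapsto[I^S]$ defines a homomorphism $\Lambda(R)\to\Lambda(S)$. So $[I]\mapsto(\ord_S(I^S))_{S\in X}$ defines a homomorphism $\rho:G_h(R)\to\Z^X$.

Let $S\in X$ be a localization of $R[\m/x]$, and let $f\in I$ have order $n=\ord_R(I)$. Modulo $x$, the element $x^{-n}f$ is a nonzero polynomial of degree at most $n$ over $R/\m$. Such a polynomial has order at most $n$ at every maximal ideal, so $\ord_S(I^S)\leq n$. By induction this inequality holds for all $S\in X$. Hence $\rho$ takes values in the bounded functions.

By (2.5), the functions $\rho([P_S])$ are unitriangular with respect to the tree $X$, so they form a basis of the functions of finite support. By (2.4), the bounded functions retract onto this subgroup. Composing $\rho$ with such a retraction splits the inclusion of $\bigoplus_S\Z[P_S]$ in $G_h(R)$.
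\end{proof}

\begin{lem}\label{divisors}
Let $A$ be an integrally closed Noetherian domain. Then $\Lambda^2(A)=G_2(A)$. The primes of height one are simple complete ideals, and their classes form a basis of a complement of $G_2(A)$ in $\Lambda(A)$.
\end{lem}

\begin{proof}
A nonzero prime $P$ is complete. If $P=I*J$ with $I$ and $J$ complete, then one factor, say $I$, lies in $P$. Then $I=P$, so $[J]=0$ and $J=A$. Thus $P$ is simple.

Evaluation at the valuations of the primes of height one maps $\Lambda(A)$ to the group of divisors of $A$. It sends these primes to the standard basis, and its kernel is $\Lambda^2(A)\supseteq G_2(A)$. If $[I]-[J]$ lies in the kernel and $H=(A:I)$, then $IH$ and $JH$ are ideals of $A$ of height at least two. So $[I]-[J]=[IH]-[JH]\in G_2(A)$.
\end{proof}

\begin{thm}\label{local}
Let $R$ be a Noetherian local domain of dimension $d\geq3$, and let $1\leq h\leq d$. If $h=1$, assume that $R$ is integrally closed. Then there is a set $\mathcal B$ of simple complete ideals of height at least $h$ over which every complete ideal of height at least $h$ factors uniquely. If $R$ is regular, then $\mathcal B$ can be chosen to contain the special ideals.
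\end{thm}

\begin{proof}
We construct a basis of $G=G_h(R)$. By Lemma~\ref{divisors} we may assume that $h\geq2$. The group $G$ is free by Theorem~\ref{free}. Let $\mathcal S$ be the set of classes of simple complete ideals of height at least $h$. Let $L_0$ be the summand in Lemma~\ref{special} if $R$ is regular, and let $L_0=0$ otherwise. In view of Lemma~\ref{slopes}, it only remains to verify $(*)$ of Lemma~\ref{basis} for $\Sigma=\Sigma_h$.

Let $x=[I]-[J]$, where $I$ and $J$ have height at least $h$. Let $e$ be the embedding dimension of $R$. Choose $2e-1$ distinct slopes $\sigma_2,\ldots,\sigma_e,\tau_1,\ldots,\tau_e$ in $\Sigma'$, and put
$$\theta=(\sigma_2,\ldots,\sigma_e,\tau_1,\ldots,\tau_e),\qquad\tau=(\tau_1,\ldots,\tau_e).$$
Let $\fc$ be the product of their centers, and let $\fa=IJ\fc$. This is a proper ideal of height at least $h$, and $x\in G(\fa)\subseteq G$. Choose generators $z_1,\ldots,z_e$ of $\m$ that are general for $\fa$.

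There is $n$ such that $w(z_i)\leq n\,w(\fa)$ for all $i$ and for each of the $2e-1$ valuations $w$ that define our slopes. Indeed, if the center of $w$ is not $\m$, then it is a minimal prime of $\fa$, and $w(z_i)=0$. If the center is $\m$, then the first coordinate of $w(\fa)$ is positive. By Lemmas~\ref{slopes}(4) and~\ref{partition}(2), $\theta$ therefore maps $\bigcap_iG(\fa,z_i)$ onto $\Z^{2e-1}$.

Write $x=D_1+\cdots+D_e$ with $D_i\in G(\fa,z_i)$, as in Lemma~\ref{partition}(1). Add suitable elements of $\bigcap_iG(\fa,z_i)$ to $D_2,\ldots,D_e$, and subtract them from $D_1$. In this way we arrange that
\begin{equation}\label{unit}
\sigma_j(D_i)=\delta_{ij}\quad\mbox{and}\quad\tau(D_i)=0\qquad(2\leq i,j\leq e).
\end{equation}

Write $D_i=[I_i]-[J_i]$ with $I_i$ and $J_i$ both $\fa$-open. The vectors $\tau(Q)$, for $\fa$-open ideals $Q$, form a monoid that generates $\Z^e$. By Lemma~\ref{cone} there are $\fa$-open ideals $Q_i$ such that the vectors $\tau(z_iJ_iQ_i)$ form a basis of $\Z^e$. Proposition~\ref{difference}, applied to $I_iQ_i$ and $J_iQ_i$, gives $\fa$-open simple complete ideals $C_i$ and $C_i'$ with
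$$[C_i]-[C_i']=D_i\qquad\mbox{and}\qquad\tau(C_i')=\tau(z_iJ_iQ_i).$$

Let $E$ be generated by the $2e$ elements $[C_i]$ and $[C_i']$ of $\mathcal S$. It contains every $D_i$, and so it contains $x$. By (\ref{unit}), $\theta(E)$ contains $\Z^{e-1}\times0$, and by the choice of the $Q_i$ we have $\tau(E)=\Z^e$. Thus $\theta(E)=\Z^{2e-1}$, which proves $(*)$.
\end{proof}

The case $h=d$ is the statement on $\m$-primary ideals in the introduction. The case $h=1$ gives the following extension of the theorems of Zariski and Lipman.

\begin{cor}\label{regular}
Every regular local ring has a set of simple complete ideals over which every complete ideal factors uniquely. In dimension at least two, the set can be chosen so that the factorization of each finitely supported complete ideal is Lipman's factorization into special ideals.
\end{cor}

\begin{proof}
In dimension at most one this is clear, and in dimension two it is Zariski's theorem. In higher dimension, take $\mathcal B$ in Theorem~\ref{local} to contain the special ideals. Lipman's factorization is then a factorization over $\mathcal B$, so by uniqueness it is the only one.
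\end{proof}

\section{Unique factorization in finitely generated domains}

We turn to the original setting of Zariski's theory, that of polynomial ideals. We first choose a basis at each prime of height at least three. Each basis element is then written as a difference of two simple ideals, and the extra generator that this introduces takes the place of one of Zariski's simple ideals at a prime of height two.

\begin{lem}\label{good}
Let $(A,\m)$ be an integrally closed Noetherian local domain of dimension $d\geq3$ with $|A|\leq\max(|A/\m|,\aleph_0)$. Then $\Lambda_0(A)$ has a basis each element of which lies in some group $G(\fa,z)$.
\end{lem}

\begin{proof}
Apply Lemma~\ref{basis} with $G=\Lambda_0(A)$, $\Sigma=\Sigma_d$ and $L_0=0$. Take $\mathcal S$ to be the set of elements of $G$ that lie in some $G(\fa,z)$. The hypotheses on $G$ and $\Sigma$ hold by Theorem~\ref{free} and Lemma~\ref{slopes}(2),(3).

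To verify $(*)$, let $x\in G$. By Lemma~\ref{divisors}, $x=[I]-[J]$ with $I$ and $J$ of height at least two. Put $\fa=\m IJ$, and choose generators $z_1,\ldots,z_e$ of $\m$ that are general for $\fa$. Choose distinct $\sigma_2,\ldots,\sigma_e\in\Sigma'$. By Lemma~\ref{slopes}(4), these slopes map $G(\m)$ onto $\Z^{e-1}$, and $G(\m)\subseteq G\cap G(\fa)$. By Lemma~\ref{partition}(2) for large $n$, together with the last assertion of that lemma, they also map $G\cap\bigcap_iG(\fa,z_i)$ onto $\Z^{e-1}$.

Lemma~\ref{partition} gives $x=D_1+\cdots+D_e$ with $D_i\in G\cap G(\fa,z_i)$. As in the proof of Theorem~\ref{local}, we may arrange that $\sigma_j(D_i)=\delta_{ij}$ for $2\leq i,j\leq e$. The subgroup generated by $D_1,\ldots,D_e$ satisfies $(*)$.
\end{proof}

\begin{thm}\label{affine}
Let $R$ be a domain that is finitely generated over a field or over $\Z$. Suppose that $R$ is integrally closed and that $R_Q$ is regular for every prime $Q$ of height two. Then there is a set of simple complete ideals of $R$ over which every complete ideal factors uniquely.
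\end{thm}

\begin{proof}
Let $\kappa=\max(|R|,\aleph_0)$. Then $\kappa=\max(|R/P|,\aleph_0)$ for every prime $P$.

The contraction of a simple complete ideal $C$ of $R_P$ is a simple complete ideal of $R$. Indeed, suppose that $C\cap R=I*J$ with $I$ and $J$ complete. Then one factor, say $I$, localizes to $C$. So $I=C\cap R$, and hence $J=R$.

For each prime $Q$ of height two, consider the contractions of the simple complete $QR_Q$-primary ideals of $R_Q$. There are at least $\kappa$ of them. To see this, let $QR_Q=(x,y)$, and take the ideals $(x+ry,y^j)$, where $j\geq2$ and $r$ runs over representatives of the residue field. They are distinct, they are complete because $R_Q/(x+ry)$ is a discrete valuation ring, and they are simple because they have order one.

Let $\mathcal Z$ be the set of all these contractions, as $Q$ varies. By Zariski's theorem and Lemma~\ref{divisors}, $\mathcal Z$ gives a basis of
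$$\Lambda^2(R)/\Lambda^3(R)\cong\bigoplus_Q\Lambda_0(R_Q).$$
For $Z\in\mathcal Z$, let $n_Z(I)$ be the coefficient of $Z$ in the class of an ideal $I$ of height at least two.

For each prime $P$ of height at least three, take a basis of $\Lambda_0(R_P)$ as in Lemma~\ref{good}. List all pairs consisting of such a prime and an element of its basis as $(P_\alpha,E_\alpha)$, for $\alpha<\lambda\leq\kappa$. We choose recursively $Z_\alpha\in\mathcal Z$ and simple complete ideals $C_\alpha,C'_\alpha$ of $R$ of height at least two such that
\begin{itemize}
\item[(i)] $[C_\alpha]-[C'_\alpha]$ is supported on primes containing $P_\alpha$ and localizes to $E_\alpha$ at $P_\alpha$;
\item[(ii)] $n_{Z_\alpha}(C'_\alpha)=1$, and $n_{Z_\alpha}(C'_\beta)=0$ for all $\beta<\alpha$.
\end{itemize}

At stage $\alpha$, put $A=R_{P_\alpha}$, and write $E_\alpha=[I]-[J]\in G(\fa,z)$ with $I$ and $J$ both $\fa$-open ideals of $A$. Since $\dim A\geq3$, prime avoidance and the principal ideal theorem give a prime $Q\subseteq P_\alpha$ of height two with $z\fa\not\subseteq QA$. Fewer than $\kappa$ members of $\mathcal Z$ occur in the classes of the earlier ideals $C'_\beta$. So we can choose a $Q$-primary ideal $Z_\alpha\in\mathcal Z$ that occurs in none of them.

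The element $z$ is general for $\fa Q$, and $E_\alpha\in G(\fa Q,z)$. Apply Proposition~\ref{difference} in $A$ to the $\fa Q$-open ideals $IZ_\alpha$ and $JZ_\alpha$. Let $C_\alpha$ and $C'_\alpha$ be the contractions to $R$ of the resulting simple ideals. They have height at least two, and (i) follows from Lemma~\ref{support}(1). Every valuation overring of $R_Q$ has $v(z)=v(J)=0$, and therefore $v(C'_\alpha)=v(Z_\alpha)$. This gives (ii).

By (i) and Lemma~\ref{support}(2), the elements $[C_\alpha]-[C'_\alpha]$ form a basis of $\Lambda^3(R)$. Let $\mathcal Z'=\mathcal Z\setminus\{Z_\alpha:\alpha<\lambda\}$. By (ii), the $Z_\alpha$ are distinct. Moreover, modulo $\Lambda^3(R)$ and the span of $\mathcal Z'$, the class $[C'_\alpha]$ equals $[Z_\alpha]$ plus a finite combination of the $[Z_\beta]$ with $\beta<\alpha$. So the $C'_\alpha$ together with $\mathcal Z'$ give a basis of $\Lambda^2(R)/\Lambda^3(R)$.

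Consequently the ideals $C_\alpha$, the ideals $C'_\alpha$ and the members of $\mathcal Z'$ give a basis of $\Lambda^2(R)$. Adjoining the primes of height one gives a basis of $\Lambda(R)$, by Lemma~\ref{divisors}.
\end{proof}

\begin{cor}
Let $k$ be a field or the ring of integers. There is a set of simple complete ideals of $k[x_1,\ldots,x_n]$ over which every complete ideal factors uniquely. \qed
\end{cor}

\begin{rem}
(1) The Noetherian hypothesis in Theorem~\ref{free} cannot be dropped, since the Lorenzen group of a valuation domain is its value group. The hypothesis of integral closure cannot be dropped from Theorem~\ref{affine}. For $R=k[t^2,t^3]$ the group $\Lambda(R)$ is that of $k[t]$. The complete ideals of $R$ have nonnegative order at $t=0$, and none has order one. In a basis of simple ideals, exactly one member would be primary to $(t^2,t^3)$, and the orders of all classes would be multiples of its order. This is impossible, since the orders two and three both occur.

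(2) Theorem~\ref{free} applies to singular two-dimensional domains, but Lemma~\ref{sandwich} needs a surface inside a hypersurface. We do not know whether $\Lambda(R)$ has a basis of simple complete ideals for every two-dimensional integrally closed Noetherian local domain. We also do not know whether, for a regular local ring of dimension at least three, such a basis can be chosen invariant under the automorphisms of the ring.
\end{rem}

\end{document}
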